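\documentclass[preprint,fleqn,10pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{Finitely strictly singular operators on \(L_p\) without approximate
\(L_r\)-factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(1<p<2\). We construct a finitely strictly singular operator of norm one on
\(L_p(0,1)\) whose distance from the operators factoring through \(L_r(0,1)\)
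equals one for every \(p<r\le2\). This strengthens the solution by Cai, Huang and
Zhou of a problem of Johnson and Schechtman, and gives a negative answer to the
question that closes their paper. We also determine how fast the Bernstein
numbers of a counterexample can decay. In particular, for \(p<r<2\) the condition
\(b_m(T)=O(m^{-\alpha})\) forces approximation through \(L_r\) exactly when
\(\alpha>1/p-1/r\), and in that case \(T\) itself factors through \(L_r\).
\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper asks how singular an operator on \(L_p=L_p(0,1)\) has to be before it
can be approximated through a space of better type. Throughout, the scalars are
real or complex, and
\[
 1<p<2,\qquad \frac1p+\frac1q=1,\qquad \kappa=\frac1p-\frac12=\frac12-\frac1q .
\]
The \emph{Bernstein numbers} of an operator \(T\) are
\[
 b_m(T)=\sup_{\dim H=m}\ \inf\{\|Tx\|:x\in H,\ \|x\|=1\},
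\]
where \(H\) runs over subspaces of the domain. They are nonincreasing and satisfy
\(b_m(ATB)\le\|A\|\,b_m(T)\|B\|\). If \(b_m(T)\to0\), then \(T\) is called
\emph{finitely strictly singular}. Such operators on \(L_p\) form a closed ideal
\(\mathcal F\). Every member of \(\mathcal F\) is strictly singular, and hence
\(\ell_p\)-strictly singular, meaning that it is not an isomorphism on any copy of
\(\ell_p\).

For \(p<r\le2\), let \(\mathcal G_r\) be the set of operators on \(L_p\) that
factor through \(L_r\). An operator \(S:X\to L_p\) has \emph{type \(r\)} with
constant \(K\) if
\[
 \Big(\E\Big\|\sum_j\varepsilon_jSx_j\Big\|_p^p\Big)^{1/p}
 \le K\Big(\sum_j\|x_j\|^r\Big)^{1/r}
\]
for all finite sequences in \(X\), the \(\varepsilon_j\) being independent
symmetric signs. The operators of type \(r\) on \(L_p\) form an ideal
\(\mathcal R_r\), which shrinks as \(r\) grows. It contains every operator that
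factors through a Banach space of type \(r\), so
\(\mathcal G_r\subseteq\mathcal R_r\). We write \(\mathcal R\) for the norm
closure of \(\bigcup_{p<r\le2}\mathcal R_r\).

Johnson and Schechtman \cite{JS} refuted Tylli's conjecture that every
\(\ell_p\)-strictly singular operator on \(L_p\) lies in
\(\overline{\mathcal G_2}\). Later they found a strictly singular
counterexample \cite{JSIdeals}. In \cite[Problem~2]{JS} they asked about
\(\overline{\mathcal G_r}\) for \(p<r<2\). Cai, Huang and Zhou
\cite[Theorem~1.1]{CHZ} recently settled this problem by constructing an
\(\ell_p\)-strictly singular operator whose distance from \(\mathcal G_r\) is at
least a constant \(\eta_p>0\) for all \(p<r<2\). They also gave a strictly
singular example \cite[Theorems~4.1 and~4.2]{CHZ}. Neither operator is finitely
strictly singular. For a class of diagonal operators, and for operators whose
columns are martingale differences, they showed that finite strict singularity
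does give approximation \cite[Theorems~5.1 and~5.2]{CHZ}. They left the general
case open.

\begin{problem}[{Cai, Huang and Zhou \cite[Problem~5.1]{CHZ}}]\label{prob:CHZ}
Is \(\mathcal F\subseteq\overline{\mathcal G_r}\) for \(1<p<r<2\)?
\end{problem}

Our main theorem shows that the inclusion fails for all \(p\) and \(r\).

\begin{theorem}\label{thm:main}
For each \(1<p<2\) there is a finitely strictly singular operator
\(T:L_p\to L_p\) such that
\[
 \dist\big(T,\overline{\mathcal G_r}\big)=\dist(T,\mathcal R)=\|T\|=1
 \qquad(p<r\le2).
\]
Moreover, given positive numbers \(\beta_m\) with \(m^\alpha\beta_m\to\infty\) for
every \(\alpha>0\), one can choose \(T\) so that \(b_m(T)=O(\beta_m)\).
\end{theorem}

Compared with \cite[Theorem~1.1]{CHZ}, the operator lies in a smaller ideal, and
the distance is as large as it can be: no approximant does better than zero. The
ideal \(\mathcal F\) cannot be replaced by the compact operators, since these are
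limits of operators of finite rank.

The restriction on \((\beta_m)\) is there because any polynomial decay of the
Bernstein numbers forces a factorization. Our second theorem locates the
threshold for each exponent. Define \(u_r\) by
\[
 \frac1{u_r}=\frac1p-\frac1r\qquad(p<r\le2).
\]
Call a positive sequence \(\beta=(\beta_m)\) \emph{admissible} if \(\beta_m\) is
nonincreasing and tends to zero, while \(m^\kappa\beta_m\) is nondecreasing and
unbounded. The rate \(m^{-\kappa}\) is the natural limit here. It is the \(m\)-th
Bernstein number of the inclusion \(\ell_p\to\ell_2\), which factors through every
noncompact operator on \(L_p\); see \cite[Section~2]{JS} for the dual statement.

\begin{theorem}\label{thm:threshold}
Let \(1<p<2\).
\begin{itemize}
\item[(i)] If \(p<r<2\) and \(T:L_p\to L_p\) satisfies
\((b_m(T))\in\ell_{u_r}\), then \(T\in\mathcal R_r\), and \(T\in\mathcal G_t\) for
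every \(p<t<r\).
\item[(ii)] For every admissible \(\beta\) there is \(T:L_p\to L_p\) with
\(\|T\|=1\) and \(b_m(T)=O(\beta_m)\) such that \(\dist(T,\mathcal R_r)=1\) for
every \(r\in(p,2]\) with \(\beta\notin\ell_{u_r}\).
\end{itemize}
\end{theorem}

For power decay this gives a complete answer for \(\mathcal G_r\), \(p<r<2\),
including the critical exponent (Corollary~\ref{cor:power}).

As in \cite{CHZ} and in earlier work of Schlumprecht and Zs\'ak \cite{SZ}, we
build \(T\) from finite blocks and separate it from an ideal by averaging matrix
coefficients. The blocks themselves are of a different kind. Each column is the
sum of a function with controlled \(L_2\)-norm and a peak with small
\(L_p\)-norm. If the columns were martingale differences, the peaks could be cut
off as in \cite[Theorem~5.2]{CHZ}. To prevent this, we arrange the columns as the
terms of a degenerate \(U\)-statistic of very high order, with slightly biased
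signs. A short sum of columns behaves as though there were no bias, and this
gives the upper estimates. Over the whole array the bias accumulates. It forces
the columns of \emph{every} bounded operator to be almost orthogonal, on average,
to certain test functions. Our columns meet this constraint only because of
their peaks, so any approximant must have peaks too.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}. In
Section~\ref{sec:ideals} we combine the two arguments to find \(2^{\mathfrak c}\)
closed ideals between \(\mathcal F\cap\mathcal R\) and \(\mathcal F\).

\section{Proof of the main theorem}\label{sec:main}
The letter \(C\) denotes constants that depend only on \(p\) and may change from
line to line. We write \(\langle f,g\rangle=\int fg\). For an operator \(S\) into
\(L_p\), the map \(x\mapsto\one_E\,Sx\) is denoted by \(\one_ES\).

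\subsection{A function with one peak and a gap in its spectrum}
Let \(N\ge2\) be a power of two, and let \(G\) be the vector space with \(N\)
elements over the field \(\mathbb F_2\). Give \(G\) the uniform probability
measure. Its characters take the values \(\pm1\).

\begin{lemma}\label{lem:peak}
For each integer \(1\le k\le N/2\) there are a nonempty set \(\Gamma\) of
characters and real functions \(F_1,F_2,y,z\) on \(G\) with the following
properties.
\begin{itemize}
\item[(a)] \(F=F_1+F_2\) is orthogonal to \(\Gamma\), and \(y+z\in\spn\Gamma\).
\item[(b)] \(F_2\) and \(z\) vanish outside \(\{0\}\), with
\(|F_2(0)|\le CN/\sqrt k\) and \(|z(0)|\le C\sqrt k\).
\item[(c)] \(\|y\|_q=1\), \(\|F_1\|_2\le C\), \(\|F_1\|_p\le1+C\sqrt{k/N}\), and
\(\langle F,y\rangle\ge1-C\sqrt{k/N}\).
\end{itemize}
\end{lemma}
\begin{proof}
Choose characters \(\gamma_1,\dots,\gamma_k\) independently and uniformly at
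random, and put
\[
 h=k^{-1/2}\sum_{j=1}^k\gamma_j,\qquad h_0=h\one_{G\setminus\{0\}},\qquad
 f=|h_0|^{q-2}h_0 .
\]
Two distinct nonzero points of \(G\) are linearly independent over
\(\mathbb F_2\). Hence the vectors \((\gamma_j(x))_{j\le k}\), \(x\ne0\), are
pairwise independent and uniform on \(\{-1,1\}^k\). Khintchine's inequality gives
\(\E f(x)^2\le C\) and \(\E|h_0(x)|^q\le C\) for all \(x\). By symmetry,
\(\tau=\E\langle f,\gamma_j\rangle\) does not depend on \(j\), and
\[
 \sqrt k\,\tau=\E\langle f,h\rangle=\E\|h_0\|_q^q\in[0,C].
\]
Pairwise independence yields
\(\E|\langle f,\gamma_j\rangle-\tau|^2\le N^{-2}\sum_{x\ne0}\E f(x)^2\le C/N\).
We can therefore fix the characters so that
\[
 \|f\|_2^2+\frac Nk\sum_{j=1}^k|\langle f,\gamma_j\rangle-\tau|^2\le C .
\]
Let \(\Gamma\) be the set \(\{\gamma_1,\dots,\gamma_k\}\) and let
\(w=\sum_{\gamma\in\Gamma}(\langle f,\gamma\rangle-\tau)\gamma\). Then
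\(\|w\|_p\le\|w\|_2\le C\sqrt{k/N}\).

Put \(c=\|h_0\|_q\). Repetitions among the \(\gamma_j\) only increase \(\|h\|_2\),
so \(\|h\|_2\ge1\) and \(c^2\ge\|h_0\|_2^2=\|h\|_2^2-k/N\ge1/2\). Define
\[
 F_1=\frac{f-w}{c^{q-1}},\qquad F_2=-\frac{\tau N}{c^{q-1}}\one_{\{0\}},\qquad
 y=\frac{h_0}{c},\qquad z=\frac{\sqrt k}{c}\one_{\{0\}} .
\]
For \(\gamma\in\Gamma\) we have
\(\langle f-w,\gamma\rangle=\tau=\langle\tau N\one_{\{0\}},\gamma\rangle\). Also
\(y+z=h/c\). This proves (a), and (b) follows from the bounds on \(\tau\) and
\(c\). For (c), use \(\|f\|_p=c^{q-1}\), \(\langle f,h_0\rangle=c^q\),
\(\langle F_2,y\rangle=0\), and the estimates for \(\|f\|_2\) and \(\|w\|_2\).
\end{proof}

\subsection{An array of slightly biased signs}
Fix \(G\), a nonempty set \(\Gamma\) of characters, and \(0<\eta<1\). Put
\(\rho=\eta/|\Gamma|\). Let \(\mu\) be the probability measure on
\(\{-1,1\}\times G\) whose density with respect to the uniform measure is
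\[
 1+\rho\,\sigma\sum_{\gamma\in\Gamma}\gamma(x).
\]
This density is at most \(1+\eta\), and the marginal of \(\mu\) on \(G\) is
uniform. For every character \(\gamma\),
\begin{equation}\label{eq:bias}
 \int\sigma\gamma(x)\,d\mu(\sigma,x)=
 \begin{cases}\rho,&\gamma\in\Gamma,\\0,&\gamma\notin\Gamma.\end{cases}
\end{equation}

Let \(d\) be a multiple of \(N\). On \((0,1)\) take independent random pairs
\((\sigma_{j,l},\xi_{j,l})\) with values in \(\{-1,1\}\times G\), for
\(0\le j\le d\) and \(1\le l\le d\). We call \(j\) the level of the pair. At
levels \(j\ge1\) each pair has law \(\mu\). At level zero the signs
\(\sigma_{0,l}\) are symmetric, and \(\xi_{0,1},\dots,\xi_{0,d}\) is a fixed
enumeration of \(G\), repeated \(d/N\) times. For
\(i=(i_0,\dots,i_d)\in I=\{1,\dots,d\}^{d+1}\) and a real function \(H\) on \(G\),
set
\[
 \sigma_i=\prod_{j=0}^d\sigma_{j,i_j},\qquad \xi_i=\sum_{j=0}^d\xi_{j,i_j},\qquad
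 H^{(i)}=\sigma_iH(\xi_i).
\]
Each \(\xi_i\) is uniform on \(G\). Thus \(H\mapsto H^{(i)}\) preserves pairings
and all \(L_t\)-norms.

Part (a) below is the usual orthogonality of the terms of a degenerate
\(U\)-statistic \cite{dG}. The point of (b) is that its constant does not depend
on \(d\).

\begin{lemma}\label{lem:array}
Let \(H\) be a real function on \(G\).
\begin{itemize}
\item[(a)] If \(H\) is orthogonal to \(\Gamma\), the functions \(H^{(i)}\),
\(i\in I\), are pairwise orthogonal.
\item[(b)] If \(A\subseteq I\), \(|A|\le N\) and \(1\le t\le2\), then for all
scalars \(a_i\),
\[
 \Big\|\sum_{i\in A}a_iH^{(i)}\Big\|_t^t
 \le(1+\eta)^{N^2}\|H\|_t^t\sum_{i\in A}|a_i|^t .
\]
\item[(c)] If \(H\in\spn\Gamma\), there are numbers \(\epsilon_d\to0\), depending
only on \(p,\Gamma,\eta,H\) and \(d\), such that every \(S:\ell_p(I)\to L_p\)
satisfies
\[
 \Big|\frac1{|I|}\sum_{i\in I}\langle Se_i,H^{(i)}\rangle\Big|
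 \le\epsilon_d\|S\| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose \(i_j\ne i'_j\). The pair with index \((j,i_j)\) does not occur in
\(H^{(i')}\). Integrating \(H^{(i)}\) with respect to this pair gives zero. For
\(j=0\) this holds because the sign is symmetric. For \(j\ge1\) it follows from
\eqref{eq:bias}, since \(H\) is a combination of characters outside \(\Gamma\).

(b) There is a set \(D\) of at most \(N\) levels such that the restrictions
\(i|_D\), \(i\in A\), are distinct. Indeed, as long as two restrictions coincide
we can add a level that separates them, and this increases the number of
distinct restrictions. There are at most \(N^2\) pairs with an index \((j,i_j)\),
where \(j\in D\) and \(i\in A\). For those at levels \(j\ge1\), replace the law
\(\mu\) by the uniform law. The original expectation of any nonnegative function
is at most \((1+\eta)^{N^2}\) times its new expectation.

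Under the new law the selected signs are symmetric, independent of each other,
and independent of all remaining variables. The products
\(\prod_{j\in D}\sigma_{j,i_j}\), \(i\in A\), are distinct Walsh functions of
these signs, so they are orthonormal. Averaging over the selected signs first, we
bound the conditional mean of \(|\sum_{i\in A}a_iH^{(i)}|^t\) by
\[
 \Big(\sum_{i\in A}|a_iH(\xi_i)|^2\Big)^{t/2}\le\sum_{i\in A}|a_iH(\xi_i)|^t .
\]
Each \(\xi_i\) is still uniform, and (b) follows.

(c) By linearity we may take \(H=\gamma\in\Gamma\). For fixed \(i\), write
\(w_j=\sigma_{j,i_j}\gamma(\xi_{j,i_j})\). These are independent signs and
\(\gamma^{(i)}=w_0w_1\cdots w_d\). For \(j\ge1\) the mean of \(w_j\) is \(\rho\),
so \(c\mapsto\E|w_j-c|^q\) has derivative \(-q\rho<0\) at zero. Choose
\(c\in(0,1)\), depending only on \(\rho\) and \(q\), with
\(\theta=\|w_j-c\|_q<1\). Telescoping gives
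\[
 \gamma^{(i)}=w_0\prod_{j=1}^d(w_j-c)
 +\sum_{j=1}^d c\,w_0\prod_{1\le l<j}(w_l-c)\prod_{j<l\le d}w_l .
\]
The first product has \(L_q\)-norm \(\theta^d\). The \(j\)-th term of the sum has
\(L_q\)-norm \(c\theta^{j-1}\) and does not depend on the coordinate \(i_j\).
When this term is paired with \(Se_i\), we may therefore average \(Se_i\) over
\(i_j\) first. An average of \(d\) distinct unit basis vectors of \(\ell_p(I)\)
has norm \(d^{-1/q}\). Hence (c) holds with
\(\epsilon_d=\theta^d+d^{-1/q}/(1-\theta)\).
\end{proof}

\subsection{Estimates for a finite block}
We measure the peaks in the range of an operator \(S:X\to L_p\) by
\[
 \omega_N(S)=\sup\frac1N\sum_{j=1}^N\|\one_{E_j}S\|,
\]
the supremum being over pairwise disjoint measurable sets \(E_1,\dots,E_N\).
Note that \(\omega_N(S)\le\|S\|\le N\omega_N(S)\).

\begin{lemma}\label{lem:type}
If \(S:X\to L_p\) has type \(r\in(p,2]\) with constant \(K\), then
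\(\sum_j\|\one_{E_j}S\|^{u_r}\le K^{u_r}\) for every finite disjoint family
\((E_j)\). In particular, \(\omega_N(S)\le KN^{-1/u_r}\).
\end{lemma}
\begin{proof}
For unit vectors \(x_j\) and scalars \(a_j\),
\[
 \sum_j|a_j|^p\|\one_{E_j}Sx_j\|_p^p\le\big\|\max_j|a_jSx_j|\big\|_p^p
 \le\E\Big\|\sum_j\varepsilon_ja_jSx_j\Big\|_p^p\le K^p\|a\|_r^p .
\]
Take the supremum over the \(x_j\), and then over \(a\) with \(\|a\|_r=1\).
\end{proof}

\begin{proposition}\label{prop:block}
Let \(N\) be a power of two, let \(1\le k\le N/2\) be an integer, and put
\(\delta=N^{1/q}k^{-1/2}\). For every sufficiently large power of two \(d\), with
\(I=\{1,\dots,d\}^{d+1}\), there are an operator \(U:\ell_p(I)\to L_p\) and unit
vectors \(y_i\in L_q\) such that the following hold for
\[
 \Theta(S)=\frac1{|I|}\sum_{i\in I}\langle Se_i,y_i\rangle .
\]
\begin{itemize}
\item[(i)] \(1-C\sqrt{k/N}\le\Theta(U)\le\|U\|\le1+C\sqrt{k/N}+C\delta\).
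\item[(ii)] For each \(a\in\ell_p(I)\) one can write \(Ua=g+h\) with
\[
 \|g\|_2\le C\|a\|_2,\qquad
 \|h\|_p\le C\delta\min\{\|a\|_p,N^\kappa\|a\|_2\}.
\]
\item[(iii)] \(|\Theta(S)|\le C\delta^{-1}\omega_N(S)\) for every
\(S:\ell_p(I)\to L_p\).
\end{itemize}
\end{proposition}
\begin{proof}
Take \(\Gamma,F_1,F_2,y,z\) from Lemma~\ref{lem:peak}. Since
\(\delta N^\kappa=\sqrt{N/k}\ge1\), that lemma gives
\begin{equation}\label{eq:sizes}
 \|F_2\|_p\le C\delta,\qquad \|F_2\|_2+\|F\|_2\le C\delta N^\kappa,\qquad
 \|z\|_q\le C\delta^{-1}.
\end{equation}
Choose \(\eta\) with \((1+\eta)^{N^2}\le1+\sqrt{k/N}\). Let \(d\ge N\) be a power
of two so large that the number \(\epsilon_d\) of Lemma~\ref{lem:array}(c), for
\(H=y+z\), is at most \((N\delta)^{-1}\). Define
\[
 Ue_i=F^{(i)},\qquad y_i=y^{(i)} .
\]
Then \(\Theta(U)=\langle F,y\rangle\), which gives the lower bound in (i).

Given \(a\), let \(A=\{i:|a_i|^p>\|a\|_p^p/N\}\). Then \(|A|\le N\) and
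\[
 \sum_{i\notin A}|a_i|^2\le\big(N^{-1/p}\|a\|_p\big)^{2-p}\|a\|_p^p
 =N^{-2\kappa}\|a\|_p^2 .
\]
Put
\[
 g=\sum_{i\in A}a_iF_1^{(i)},\qquad
 h=\sum_{i\in A}a_iF_2^{(i)}+\sum_{i\notin A}a_iF^{(i)} .
\]
Lemma~\ref{lem:array}(b), with \(t=2\) and \(t=p\), gives
\(\|g\|_2\le C\|a\|_2\) and \(\|g\|_p\le(1+C\sqrt{k/N})\|a\|_p\). Together with
\eqref{eq:sizes}, it also bounds the first sum in \(h\) by \(C\delta\|a\|_p\) in
\(L_p\), and by \(C\delta N^\kappa\|a\|_2\) in \(L_2\). By
Lemma~\ref{lem:array}(a), the \(L_2\)-norm of the second sum is
\[
 \|F\|_2\Big(\sum_{i\notin A}|a_i|^2\Big)^{1/2}
 \le C\delta\min\{\|a\|_p,N^\kappa\|a\|_2\}.
\]
The \(L_2\)-norm dominates the \(L_p\)-norm, so we have proved (ii) and the upper
bound in (i).

For (iii), write \(y_i=(y+z)^{(i)}-z^{(i)}\). The terms \((y+z)^{(i)}\) contribute
at most \(\epsilon_d\|S\|\le\delta^{-1}\omega_N(S)\) to \(|\Theta(S)|\). The
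function \(z^{(i)}\) is supported on \(E_i=\{\xi_i=0\}\), so
\(|\langle Se_i,z^{(i)}\rangle|\le\|z\|_q\|\one_{E_i}S\|\). Split \(I\) into
classes of size \(N\) by fixing \(i_1,\dots,i_d\) and letting \(\xi_{0,i_0}\) run
once through \(G\). Within each class the sets \(E_i\) are disjoint. The terms
\(z^{(i)}\) therefore contribute at most
\(\|z\|_q\,\omega_N(S)\le C\delta^{-1}\omega_N(S)\).
\end{proof}

\subsection{Assembling the blocks in \texorpdfstring{\(L_p\)}{Lp}}
Given nonempty finite sets \(I_n\), identify \(\ell_p\) with
\((\bigoplus_n\ell_p(I_n))_{\ell_p}\). Fix an isometry \(J:\ell_p\to L_p\) onto
the span of disjoint indicator functions, and a contraction \(Q:L_p\to\ell_p\)
such that \(QJ\) is the identity. Identify the target space \(L_p\) with
\(L_p((0,1)^2)\). For contractions \(V_n:\ell_p(I_n)\to L_p\), define
\begin{equation}\label{eq:T}
 (Tf)(s,t)=\sum_n\varepsilon_n(s)\,(V_na_n)(t),\qquad (a_n)=Qf,
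\end{equation}
where the \(\varepsilon_n\) are the Rademacher functions. Since
\(\|Tf\|_p^p\le\sum_n\|V_na_n\|_p^p\), we have \(\|T\|\le1\). Let \(J_n\) be the
restriction of \(J\) to \(\ell_p(I_n)\), and let
\(P_ng=\int_0^1\varepsilon_n(s)g(s,\cdot)\,ds\). Both maps are contractions, and
\(P_nTJ_n=V_n\).

\begin{lemma}\label{lem:assembly}
Let \((B_n)\) be disjoint finite sets of indices, and let \(v_l\ge0\) and
\(N_l\ge1\). Suppose that every \(V_na\) can be written as \(g+h\) with
\begin{equation}\label{eq:split}
 \|g\|_2\le C\|a\|_2,\qquad
 \|h\|_p\le C\sum_{l\in B_n}v_l\min\{\|a\|_p,N_l^\kappa\|a\|_2\}.
\end{equation}
Then the operator \eqref{eq:T} satisfies
\begin{equation}\label{eq:bern}
 b_m(T)\le Cm^{-\kappa}+C\sum_lv_l\min\{1,(N_l/m)^\kappa\}.
\end{equation}
\end{lemma}
\begin{proof}
Every \(m\)-dimensional subspace of \(\ell_p\) contains a vector \(a\ne0\) with
\(\|a\|_2\le m^{-\kappa}\|a\|_p\). This goes back to Milman \cite{Milman}, and a
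proof is included in that of \cite[Theorem~5.2]{CHZ}. On an \(m\)-dimensional
subspace of \(L_p\), either \(Q\) has a kernel or its image has dimension \(m\).
In both cases the subspace contains a unit vector \(f\) such that \(a=Qf\)
satisfies \(\|a\|_p\le1\) and \(\|a\|_2\le m^{-\kappa}\). Write
\(V_na_n=g_n+h_n\) as in \eqref{eq:split}. Orthogonality of the
\(\varepsilon_n\) gives
\[
 \|Tf\|_p\le\Big(\sum_n\|g_n\|_2^2\Big)^{1/2}+\sum_n\|h_n\|_p ,
\]
and \eqref{eq:bern} follows.
\end{proof}

To obtain a prescribed rate we use the standard discretization of a quasiconcave
function; see \cite{BK}. Let \(\beta\) be admissible. Put \(N_1=1\), and let
\(N_{l+1}\) be the least power of two \(N>N_l\) such that
\begin{equation}\label{eq:discrete}
 \beta_N\le\tfrac12\beta_{N_l}\qquad\text{and}\qquad
 N^\kappa\beta_N\ge2N_l^\kappa\beta_{N_l}.
\end{equation}
Write \(v_l=\beta_{N_l}\). Summing geometric series gives
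\(\sum_{N_l\ge m}v_l\le2\beta_m\) and
\(\sum_{N_l<m}N_l^\kappa v_l\le2m^\kappa\beta_m\). Hence
\begin{equation}\label{eq:rate}
 m^{-\kappa}+\sum_lv_l\min\{1,(N_l/m)^\kappa\}\le(\beta_1^{-1}+4)\beta_m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\beta\) be as in the statement. Replacing \(\beta_m\) by
\(\min\{\beta_m,1/\log(m+2)\}\), we may assume that \(\beta_m\le1\) and
\(\beta_m\to0\). The sequence
\[
 \beta'_m=\inf_{n\ge1}\beta_n\max\{1,(n/m)^{\kappa/2}\}\le\beta_m
\]
is nonincreasing, and \(m^{\kappa/2}\beta'_m\) is nondecreasing. If
\(0<\alpha\le\kappa/2\) and \(\beta_n\ge cn^{-\alpha}\) for all \(n\), then
\(\beta'_m\ge cm^{-\alpha}\) for all \(m\). So \(\beta'\) is admissible and still
satisfies the hypothesis. We may thus assume that \(\beta\) is admissible.

Take \(N_n\) and \(v_n\) as above, and put
\(k_n=\lceil N_n^{2/q}v_n^{-2}\rceil\) and \(\delta_n=N_n^{1/q}k_n^{-1/2}\). Then
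\[
 \frac{v_n}2\le\delta_n\le v_n\longrightarrow0,\qquad
 \frac{k_n}{N_n}\le(N_n^\kappa v_n)^{-2}+N_n^{-1}\longrightarrow0 .
\]
For large \(n\), Proposition~\ref{prop:block} provides
\(U_n:\ell_p(I_n)\to L_p\) and \(\Theta_n\), with \(\|U_n\|\to1\) and
\(\Theta_n(U_n)\to1\). Discard finitely many \(n\) so that \(U_n\) is always
defined and \(\|U_n\|\ge1/2\). Let \(T\) be the operator \eqref{eq:T} with
\(V_n=U_n/\|U_n\|\). By Proposition~\ref{prop:block}(ii), condition
\eqref{eq:split} holds with \(B_n=\{n\}\). Then \eqref{eq:bern} and
\eqref{eq:rate} give \(b_m(T)=O(\beta_m)\). In particular, \(T\in\mathcal F\).

For an operator \(S\) on \(L_p\), put \(\Phi_n(S)=\Theta_n(P_nSJ_n)\). Then
\(|\Phi_n(S)|\le\|S\|\) and \(\Phi_n(T)\to1\). If \(S\) has type \(r>p\) with
constant \(K\), then so does \(P_nSJ_n\). Proposition~\ref{prop:block}(iii) and
Lemma~\ref{lem:type} give
\begin{equation}\label{eq:vanish}
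 |\Phi_n(S)|\le\frac{CK}{\delta_nN_n^{1/u_r}} .
\end{equation}
The right side tends to zero, because \(\delta_n\ge\beta_{N_n}/2\). Therefore
\(\|T-S\|\ge\lim_n|\Phi_n(T-S)|=1\), and this inequality extends by continuity to
all \(S\in\mathcal R\). Since \(\|T\|\le1\) and
\(0\in\overline{\mathcal G_r}\subseteq\mathcal R\), the theorem follows.
\end{proof}

\section{The threshold for the Bernstein numbers}\label{sec:threshold}

\subsection{Summable Bernstein numbers force factorization}
For an operator \(A\) defined on an \(n\)-dimensional Hilbert space, write
\(\ell(A)=(\E\|Ag\|^2)^{1/2}\), where \(g\) is a standard Gaussian vector. We use
Milman's form of Dvoretzky's theorem \cite{FLM,MS}. It provides an absolute
constant \(c_0>0\) such that, if \(A\) is injective, there is an integer
\(j\le n\) with
\begin{equation}\label{eq:dvoretzky}
 j\ge c_0\big(\ell(A)/\|A\|\big)^2\qquad\text{and}\qquad
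 b_j(A)\ge c_0\,\ell(A)/\sqrt n .
\end{equation}
The next lemma combines this with cotype \(2\), as in \cite{FLM}, on a suitably
chosen subspace.

\begin{lemma}\label{lem:gauss}
Every \(A:\ell_2^k\to L_p\) satisfies
\(\ell(A)\le Ck^{1/q}\max_{j\le k}j^\kappa b_j(A)\).
\end{lemma}
\begin{proof}
Assume \(A\ne0\). Choose a nonzero subspace \(H\) that maximizes
\(\ell(A|_H)/(\dim H)^{1/q}\), and put \(n=\dim H\) and \(L=\ell(A|_H)\). The map
\(A|_H\) is injective, since removing its kernel would lower the dimension
without changing \(L\).

Choose an orthonormal basis \(x_1,\dots,x_n\) of \(H\) successively, with \(x_i\)
maximizing \(\|Ax\|_p\) among the unit vectors of \(H\) orthogonal to its
predecessors. Since \(L_p\) has Gaussian cotype \(2\), we have
\(\sum_i\|Ax_i\|_p^2\le CL^2\). The terms are nonincreasing, so
\(\|Ax_i\|_p\le CL/\sqrt i\). Let \(H_0\) be the span of the first
\(\lfloor2^{-q}n\rfloor\) basis vectors, and let \(H_1\) be the span of the rest.
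Maximality of \(H\) gives \(\ell(A|_{H_0})\le L/2\). Thus
\[
 \ell(A|_{H_1})\ge L/2,\qquad \|A|_{H_1}\|\le CL/\sqrt n .
\]
By \eqref{eq:dvoretzky} there is an integer \(j\in[n/C,n]\) with
\(b_j(A)\ge L/(C\sqrt n)\). Consequently
\[
 k^{-1/q}\ell(A)\le n^{-1/q}L\le Cn^\kappa b_j(A)\le Cj^\kappa b_j(A).\qedhere
\]
\end{proof}

For \(T:L_p\to L_p\) put
\[
 \widehat b_m(T)=\max_{j\le m}(j/m)^\kappa b_j(T).
\]
These numbers control the peaks in the range of \(T\).

\begin{proposition}\label{prop:bands}
If \(E_1,\dots,E_m\) are disjoint measurable sets, then
\(\min_j\|\one_{E_j}T\|\le C\,\widehat b_m(T)\). Consequently
\(\omega_N(T)\le C\,\widehat b_N(T)\) for all \(N\).
\end{proposition}
\begin{proof}
Let \(0<\epsilon<\min_j\|\one_{E_j}T\|\). Choose unit vectors \(x_j\in L_p\) and
\(y_j\in L_q\), with \(y_j\) supported on \(E_j\), such that
\(\langle Tx_j,y_j\rangle\ge\epsilon\). Define \(X:\ell_2^m\to L_p\) by
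\(Xe_j=x_j\), and put \(\varphi=(\sum_j|x_j|^2)^{1/2}\). Then
\(\|\varphi\|_p^p\le m\). Comparing the \(L_p\)- and \(L_2\)-norms of
\(Xa/\varphi\) for the probability density \(\varphi^p/\|\varphi\|_p^p\), we get
\[
 \|Xa\|_p^2\le m^{2/p}\mathcal Q(a),\qquad
 \mathcal Q(a)=\|\varphi\|_p^{-p}\int_{\{\varphi>0\}}|Xa|^2\varphi^{p-2}.
\]
The nonnegative quadratic form \(\mathcal Q\) has trace one, so its \(i\)-th
largest eigenvalue is at most \(1/i\). Fix an orthonormal eigenbasis in this
order. For \(l\ge0\) with \(2^l\le m\), let \(\Pi_l\) be the orthogonal projection
onto the span of the eigenvectors with \(2^l\le i<2^{l+1}\), and put
\(t_l=2^l/m\). The \(\Pi_l\) sum to the identity, \(\Pi_l\) has rank at most
\(2^l\), and \(\|X\Pi_l\|\le m^{1/p}2^{-l/2}\). Lemma~\ref{lem:gauss}, applied on
the range of \(\Pi_l\), gives
\begin{equation}\label{eq:left}
 \ell(TX\Pi_l)\le C\,2^{l/q}\|X\Pi_l\|\,m^\kappa\,\widehat b_m(T)
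 \le Cm^{1/p}t_l^{-\kappa}\,\widehat b_m(T).
\end{equation}

Put \(\theta=1/(2p)\), so that \(\kappa<\theta<1/2\). We have
\[
 \sum_{j=1}^m\sum_lt_l^{-2\theta}\|\Pi_le_j\|_2^2
 \le m\sum_lt_l^{1-2\theta}\le Cm .
\]
Hence there is a set \(D\) of at least \(m/2\) indices such that
\(\|\Pi_le_j\|_2\le Ct_l^\theta\) for all \(j\in D\) and all \(l\). Put
\(Y(a)=\sum_{j\in D}\overline{a_j}\,y_j\). For a standard Gaussian vector \(g\),
the coordinate \((\Pi_lg)_j\) is Gaussian with variance \(\|\Pi_le_j\|_2^2\). The
\(y_j\) are disjointly supported, so
\begin{equation}\label{eq:right}
 \big(\E\|Y(\Pi_lg)\|_q^2\big)^{1/2}
 \le\Big(\sum_{j\in D}\E|(\Pi_lg)_j|^q\Big)^{1/q}\le Cm^{1/q}t_l^\theta .
\end{equation}
Also \(\E[\overline{(\Pi_lg)_j}\,\Pi_lg]=\Pi_le_j\). By \eqref{eq:left},
\eqref{eq:right} and the Cauchy--Schwarz inequality,
\[
 \frac{\epsilon m}2\le\sum_{j\in D}\langle Tx_j,y_j\rangle
 =\sum_l\E\langle TX\Pi_lg,Y(\Pi_lg)\rangle
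 \le Cm\,\widehat b_m(T)\sum_lt_l^{\theta-\kappa}.
\]
The last sum is at most \(C\). This proves the first assertion.

It follows that, for any disjoint family, the \(m\)-th largest of the numbers
\(\|\one_{E_j}T\|\) is at most \(C\,\widehat b_m(T)\). For \(m\le N\) we have
\(\widehat b_m(T)\le(N/m)^\kappa\,\widehat b_N(T)\). Averaging over \(m\le N\)
gives the bound on \(\omega_N(T)\).
\end{proof}

We also need Pisier's change of density \cite[Theorems~1.1 and~1.2]{Pisier}.
Suppose that \(p<r\) and that an operator \(T:X\to L_p\) satisfies
\begin{equation}\label{eq:max}
 \big\|\max_j|Tx_j|\big\|_p\le K\Big(\sum_j\|x_j\|^r\Big)^{1/r}
\end{equation}
for all finite sequences. Then there are a probability density \(\phi\) on
\((0,1)\) and a constant \(K'\) such that
\begin{equation}\label{eq:pisier}
 \|\one_ET\|\le K'\Big(\int_E\phi\Big)^{1/p-1/r}
 \qquad\text{for all measurable }E .
\end{equation}

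\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Write \(u=u_r\) and \(b_j=b_j(T)\). Since \(r<2\), we have \(\kappa u>1\).
Monotonicity gives
\(j^{\kappa u}b_j^u\le\kappa u\sum_{i\le j}i^{\kappa u-1}b_i^u\), and so
\[
 \sum_m\widehat b_m(T)^u
 \le\kappa u\sum_ii^{\kappa u-1}b_i^u\sum_{m\ge i}m^{-\kappa u}
 \le\frac{(\kappa u)^2}{\kappa u-1}\sum_ib_i^u<\infty .
\]
By Proposition~\ref{prop:bands} there is \(K\) with
\(\sum_j\|\one_{E_j}T\|^u\le K^u\) for all finite disjoint families. Given
\(x_1,\dots,x_n\), partition \((0,1)\) into sets \(E_j\) on which \(|Tx_j|\) is
the largest of the \(|Tx_i|\). H\"older's inequality then gives \eqref{eq:max}.

Take \(\phi\) as in \eqref{eq:pisier}. After replacing it by \((1+\phi)/2\) and
enlarging \(K'\), we may assume \(\phi>0\). Put \(d\nu=\phi\,ds\) and
\(Ax=\phi^{-1/p}Tx\). Applying \eqref{eq:pisier} to \(E=\{|Ax|>\lambda\}\) gives
\begin{equation}\label{eq:weak}
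 \nu\{|Ax|>\lambda\}\le(K'\|x\|_p/\lambda)^r\qquad(\lambda>0).
\end{equation}
Thus, for \(p<t<r\), the map \(A\) is bounded from \(L_p\) into \(L_t(\nu)\), a
space isometric to \(L_t\). Multiplication by \(\phi^{1/p}\) is a contraction from
\(L_t(\nu)\) to \(L_p\). Hence \(T\in\mathcal G_t\).

Finally, let \(\sum_j\|x_j\|_p^r=1\) and \(f_j=Ax_j\). Then
\[
 \begin{aligned}
 \E\Big\|\sum_j\varepsilon_jTx_j\Big\|_p^p
 &\le\int\Big(\sum_j|f_j|^2\Big)^{p/2}d\nu\\
 &\le\Big(\sum_j\int_{\{|f_j|\le1\}}|f_j|^2\,d\nu\Big)^{p/2}
 +\sum_j\int_{\{|f_j|>1\}}|f_j|^p\,d\nu .
 \end{aligned}
\]
By \eqref{eq:weak}, \(\sum_j\nu\{|f_j|>\lambda\}\le(K'/\lambda)^r\). Since
\(p<r<2\), both sums are bounded in terms of \(K'\), \(p\) and \(r\). Therefore
\(T\in\mathcal R_r\).
\end{proof}

\subsection{Counterexamples for every nonsummable admissible rate}
The estimate \eqref{eq:vanish} gives nothing at the critical rate
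\(\beta_m=m^{-1/u_r}\). To reach this rate, and to go beyond it, we place blocks
with peaks of different widths side by side on a common index set.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Take \(N_l\) from \eqref{eq:discrete} and put \(v_l=\beta_{N_l}\). Let \(R\) be
the set of \(r\in(p,2]\) with \(\beta\notin\ell_{u_r}\). It contains \(2\),
because \(\beta_m\ge\beta_1m^{-\kappa}\) and \(u_2=1/\kappa\). We first show that
\begin{equation}\label{eq:diverge}
 \sum_lN_lv_l^{u_r}=\infty\qquad(r\in R).
\end{equation}
For \(r=2\) the terms tend to infinity, so let \(r<2\). The number
\(M=N_{l+1}/2\) violates one of the inequalities in \eqref{eq:discrete}.
Admissibility gives \(\beta_M\le2\beta_{2M}\) and
\((2M)^\kappa\beta_{2M}\le2M^\kappa\beta_M\). Hence either \(v_l\le4v_{l+1}\) or
\(N_{l+1}^\kappa v_{l+1}\le4N_l^\kappa v_l\). In both cases
\[
 \beta_m\le4\max\{v_{l+1},(N_l/m)^\kappa v_l\}\qquad(N_l\le m<N_{l+1}).
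\]
As \(\kappa u_r>1\), it follows that \(\sum_m\beta_m^{u_r}\) is at most a constant
multiple of \(\sum_lN_lv_l^{u_r}\). This proves \eqref{eq:diverge}.

Choose \(r_n\in R\) so that each \(r\in R\) satisfies \(r\ge r_n\) for all large
\(n\), and write \(u(n)=u_{r_n}\). By \eqref{eq:diverge} there are successive
finite intervals of integers \(B_1<B_2<\cdots\) with
\[
 \Lambda_n=\sum_{l\in B_n}N_lv_l^{u(n)}\ge n^{u(n)} .
\]
For \(l\in B_n\) define
\[
 \lambda_l=\frac{N_lv_l^{u(n)}}{\Lambda_n},\qquad
 k_l=\big\lceil N_l^{2/q}\lambda_l^{2/p}v_l^{-2}\big\rceil,\qquad
 \delta_l=N_l^{1/q}k_l^{-1/2}.
\]
Then \(\sum_{l\in B_n}\lambda_l=1\),
\(k_l/N_l\le(N_l^\kappa v_l)^{-2}+N_l^{-1}\to0\), and
\begin{equation}\label{eq:delta}
 \lambda_l^{1/p}\delta_l\le v_l,\qquad
 \delta_l^{-1}\le\lambda_l^{1/p}v_l^{-1}+N_l^{-1/q}.
\end{equation}

For large \(n\), apply Proposition~\ref{prop:block} to each pair \((N_l,k_l)\),
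\(l\in B_n\), with one sufficiently large \(d\). This gives operators
\(U_l:\ell_p(I_n)\to L_p\) on a common index set, and functionals \(\Theta_l\).
Partition \((0,1)\) into intervals \(D_l\), \(l\in B_n\), of lengths
\(\lambda_l\). Let \(W_l:L_p\to L_p(D_l)\subseteq L_p\) be the isometry given by
the affine change of variable and multiplication by \(\lambda_l^{-1/p}\). Define
\[
 \widetilde U_n=\sum_{l\in B_n}\lambda_l^{1/p}W_lU_l,\qquad
 \Psi_n(S)=\sum_{l\in B_n}\lambda_l^{1/q}\,\Theta_l\big(W_l^{-1}\one_{D_l}S\big)
\]
for \(S:\ell_p(I_n)\to L_p\). H\"older's inequality gives
\(\sum_l\lambda_l^{1/q}\|\one_{D_l}Se_i\|_p\le\|Se_i\|_p\) for each \(i\), so
\(|\Psi_n(S)|\le\|S\|\). Also
\(\Psi_n(\widetilde U_n)=\sum_l\lambda_l\Theta_l(U_l)\) and
\(\|\widetilde U_n\|^p\le\sum_l\lambda_l\|U_l\|^p\). Put
\(\zeta_n=\max_{l\in B_n}\sqrt{k_l/N_l}\). Proposition~\ref{prop:block}(i) and
\eqref{eq:delta} give
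\[
 1-C\zeta_n\le\Psi_n(\widetilde U_n)\le\|\widetilde U_n\|
 \le1+C\zeta_n+C\sum_{l\in B_n}v_l ,
\]
and both ends tend to one. Discard finitely many \(n\) so that
\(\|\widetilde U_n\|\ge1/2\), and let \(T\) be the operator \eqref{eq:T} with
\(V_n=\widetilde U_n/\|\widetilde U_n\|\). Then \(\|T\|=1\) and
\(\Psi_n(P_nTJ_n)\to1\).

Write \(U_la=g_l+h_l\) as in Proposition~\ref{prop:block}(ii). The function
\(\sum_l\lambda_l^{1/p}W_lg_l\) has squared \(L_2\)-norm
\(\sum_l\lambda_l\|g_l\|_2^2\le C\|a\|_2^2\). The remainder of
\(\widetilde U_na\) has \(L_p\)-norm at most \(\sum_l\lambda_l^{1/p}\|h_l\|_p\).
By \eqref{eq:delta}, condition \eqref{eq:split} holds. Thus \eqref{eq:bern} and
\eqref{eq:rate} give \(b_m(T)=O(\beta_m)\).

Now let \(r\in R\), and let \(S\) be an operator on \(L_p\) of type \(r\) with
constant \(K\). For large \(n\), the operator \(S_n=P_nSJ_n\) has type \(r_n\)
with the same constant. Put \(u=u(n)\) and
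\(s_l=\omega_{N_l}(W_l^{-1}\one_{D_l}S_n)\le\|S\|\). Apply Lemma~\ref{lem:type} to
families made of \(N_l\) disjoint subsets of \(D_l\) for each \(l\in B_n\). By
convexity of \(t\mapsto t^u\), we obtain \(\sum_{l\in B_n}N_ls_l^u\le K^u\). Hence
\[
 \sum_{l\in B_n}\lambda_l\frac{s_l}{v_l}
 \le\Big(\sum_{l\in B_n}\lambda_l\frac{s_l^u}{v_l^u}\Big)^{1/u}
 =\Big(\frac1{\Lambda_n}\sum_{l\in B_n}N_ls_l^u\Big)^{1/u}\le\frac Kn .
\]
Proposition~\ref{prop:block}(iii) and \eqref{eq:delta} now yield
\[
 |\Psi_n(S_n)|\le C\sum_{l\in B_n}\lambda_l^{1/q}\delta_l^{-1}s_l
 \le\frac{CK}n+C\|S\|\sum_{l\in B_n}N_l^{-1/q}\longrightarrow0 .
\]
Therefore \(\|T-S\|\ge1\), with equality for \(S=0\).
\end{proof}

\begin{corollary}\label{cor:power}
Let \(1<p<r<2\) and \(\alpha>0\). If \(\alpha>1/p-1/r\), then every operator on
\(L_p\) with \(b_m(T)=O(m^{-\alpha})\) factors through \(L_r\). If
\(\alpha\le1/p-1/r\), then some such operator satisfies
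\(\dist(T,\overline{\mathcal G_r})=\|T\|=1\).
\end{corollary}
\begin{proof}
In the first case choose \(r<r_1<2\) with \(1/p-1/r_1<\alpha\), and apply
Theorem~\ref{thm:threshold}(i) with \(r_1\). In the second, apply
Theorem~\ref{thm:threshold}(ii) to the admissible sequence
\(\beta_m=m^{-1/u_r}\), which does not belong to \(\ell_{u_r}\).
\end{proof}

\section{Closed ideals of finitely strictly singular operators}\label{sec:ideals}
Theorem~\ref{thm:main} shows that \(\mathcal F\cap\mathcal R\) is a proper
subideal of \(\mathcal F\). We now measure the gap. Part (i) below is the
counterpart of \cite[Corollary~4.1]{CHZ} and follows its proof. The algebra of
operators on \(L_p\) is already known to have \(2^{\mathfrak c}\) closed ideals
\cite{JSIdeals,FSZ}. Part (ii) uses the counting argument of those papers, and
what is new is the position of the ideals.

\begin{theorem}\label{thm:ideals}
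Let \(1<p<2\).
\begin{itemize}
\item[(i)] The quotient \(\mathcal F/(\mathcal F\cap\mathcal R)\) contains an
isometric copy of \(\ell_\infty/c_0\) that is the range of a projection of norm
one.
\item[(ii)] There are \(2^{\mathfrak c}\) closed ideals between
\(\mathcal F\cap\mathcal R\) and \(\mathcal F\).
\end{itemize}
\end{theorem}
\begin{proof}
Put \(N_n=2^{2^n}\) and \(k_n=\lceil(n!)^2N_n^{2/q}\rceil\). Then
\(k_n/N_n\to0\), and \(\delta_n=N_n^{1/q}k_n^{-1/2}\) lies between
\(1/(2\,n!)\) and \(1/n!\). For \(n\ge n_0\), with \(n_0\) sufficiently large,
define \(V_n\) and \(\Phi_n\) from these parameters as in the proof of
Theorem~\ref{thm:main}. For a bounded sequence \(c=(c_n)_{n\ge n_0}\), let \(T_c\)
be the operator \eqref{eq:T} with blocks \(c_nV_n\). The map \(c\mapsto T_c\) is a
linear contraction, and \(\Phi_n(T_c)-c_n\to0\). For \(\|c\|_\infty\le1\),
Lemma~\ref{lem:assembly} gives
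\begin{equation}\label{eq:Tc}
 b_m(T_c)\le Cm^{-\kappa}+C\sum_l|c_l|\,\delta_l\min\{1,(N_l/m)^\kappa\}.
\end{equation}
As \(\sum_l\delta_l<\infty\), every \(T_c\) belongs to \(\mathcal F\). By
\eqref{eq:vanish} and continuity, \(\Phi_n(S)\to0\) for every
\(S\in\mathcal R\).

If \(c_n\to0\), then \(T_c\) is a limit of operators of finite rank, so it lies in
\(\mathcal F\cap\mathcal R\). Hence \(c\mapsto T_c\) and
\(S\mapsto(\Phi_n(S))_n\) induce contractions
\[
 \ell_\infty/c_0\longrightarrow\mathcal F/(\mathcal F\cap\mathcal R)
 \longrightarrow\ell_\infty/c_0
\]
whose composition is the identity. This proves (i).

For a set \(M\) of integers \(n\ge n_0\), write \(T_M=T_{\one_M}\). The right side
of \eqref{eq:Tc}, multiplied by \(m^\kappa\), is nondecreasing in \(m\). It
therefore bounds \(\widehat b_m(T_c)\) as well. For \(n\notin M\) we get
\[
 \widehat b_{N_n}(T_M)\le C\Big(N_n^{-\kappa/2}+\frac1{(n+1)!}\Big).
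\]
Propositions~\ref{prop:block}(iii) and~\ref{prop:bands} then give, for all
operators \(A\) and \(B\) on \(L_p\) and all \(n\notin M\),
\begin{equation}\label{eq:outside}
 \begin{aligned}
 |\Phi_n(AT_MB)|&\le C\delta_n^{-1}\omega_{N_n}(P_nAT_MB)\\
 &\le C\|A\|\,\|B\|\Big(n!\,N_n^{-\kappa/2}+\frac1{n+1}\Big).
 \end{aligned}
\end{equation}
The last expression tends to zero.

Take a family \(\mathcal M\) of \(\mathfrak c\) infinite sets of integers
\(n\ge n_0\) with pairwise finite intersections. For
\(\mathcal A\subseteq\mathcal M\), let \(\mathcal J_{\mathcal A}\) be the closed
ideal generated by \(\mathcal F\cap\mathcal R\) and the operators \(T_M\),
\(M\in\mathcal A\). It is contained in \(\mathcal F\). Suppose
\(M_0\in\mathcal M\setminus\mathcal A\). By \eqref{eq:outside}, \(\Phi_n(S)\to0\)
along \(M_0\) for every \(S\in\mathcal J_{\mathcal A}\), whereas
\(\Phi_n(T_{M_0})\to1\) along \(M_0\). So
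\(T_{M_0}\notin\mathcal J_{\mathcal A}\), and distinct subfamilies give distinct
ideals.
\end{proof}

For admissible \(\beta\) and \(p<r<2\), Theorem~\ref{thm:threshold} shows that the
condition \(b_m(T)=O(\beta_m)\) forces \(T\in\overline{\mathcal R_r}\) if and only
if \(\beta\in\ell_{u_r}\). For \(\overline{\mathcal G_r}\) it shows that
\(\beta\in\ell_{u_r}\) is necessary, and that \(\beta\in\ell_u\) for some
\(u<u_r\) is sufficient. We have not decided the rates in between.

\begin{problem}
Let \(1<p<r<2\). For which admissible sequences
\(\beta\in\ell_{u_r}\setminus\bigcup_{u<u_r}\ell_u\) does \(b_m(T)=O(\beta_m)\)
imply \(T\in\overline{\mathcal G_r}\)?
\end{problem}

\end{document}
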